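# Rate and Range of Stability of Irregular Dynamics in Large Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Irregular spiking in inhibitory networks can be stable, but the known analytical decay rate is exponentially small in the network size $N$, and stability against finite perturbations has been derived from a Poisson hypothesis. Here we prove quantitative stability results for leaky integrate-and-fire networks with delays. In balanced random networks with $K$ inputs per neuron, along every trajectory, all but a fraction $O(K^{-1/2})$ of the Lyapunov exponents lie near or below minus the leak rate. As long as single-neuron rates stay bounded, every perturbation other than a time shift decays at the leak rate up to $O(K^{-1/2})$, uniformly in $N$. The order of this correction is optimal. For quenched random synapses we remove the Poisson hypothesis and show that low-rate trajectories withstand finite perturbations that are only polynomially small in $N$.

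---

Networks of spiking neurons generate irregular activity when recurrent inhibition balances a strong excitatory drive [1,2]. Such activity need not be chaotic [3]. Jahnke, Memmesheimer and Timme [4,5] showed that delayed inhibition averages perturbations, so that in strongly connected networks they decay as long as the order of events is kept. Their guaranteed rate, however, is exponentially small in $N$, and they inferred that the order is kept by modeling the gaps between events as a Poisson process. Simulations suggest that much more is true. For networks without delay, Monteforte and Wolf [6] found that all nontrivial Lyapunov exponents approach minus the leak rate as $K$ grows. They also found that trajectories are surrounded by stable "flux tubes" whose radius falls as a power of $N$, for which a statistical theory followed [7]. Random matrix predictions of the decay rate exist for the synchronous state [8]. Rigorous work has addressed convergence to periodic orbits, in networks without delay [9,10] and in abstract piecewise contractions [11]. To our knowledge, neither a size-independent rate nor a polynomial radius has been proved for irregular dynamics on sparse networks.

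In this Letter, we prove both, under upper bounds on the firing rates and with no assumption on the statistics of spike times. We first bound the Lyapunov spectrum of every trajectory in a network of arbitrary connectivity (Result A). For balanced networks we then determine the decay rate of all perturbations (Result B). Finally, we control the gaps between events in the deterministic dynamics itself and obtain an explicit radius of stability (Result C).

Consider $N$ leaky integrate-and-fire neurons,
$$
\frac{dV_i}{dt}=I-V_i+\sum_{j,k}\varepsilon_{ij}\,\delta(t-t_{j,k}-\tau_{ij}),\tag{1}
$$
with time measured in membrane time constants. Here $t_{j,k}$ is the $k$th spike time of neuron $j$, the couplings satisfy $\varepsilon_{ij}\le0$ and $\varepsilon_{ii}=0$, and the delays satisfy $0<\tau_{ij}\le\tau$. We write $\Lambda:=I-1>0$. A neuron fires when $V_i(t^-)=1$ and is reset to $0$; a simultaneous input acts after the reset. Trajectories start at $t=0$ with $-1\le V_i(0)<1$ and no spikes in transit. Neurons may fall silent. Below, $\|\cdot\|$ is the Euclidean or the spectral norm, $|v|=\sum_i|v_i|$ for vectors, and $\mathbf 1=(1,\dots,1)^{\mathsf T}$.

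The dynamics is piecewise linear in exponential time (related variables appear in [9,12]). Label the spikes by $\alpha$, with sender $i(\alpha)$ and time $t_\alpha$, and put
$$
u_i(t)=e^t\,(I-V_i(t)),\qquad x_\alpha=e^{t_\alpha},\qquad W_{ij}=|\varepsilon_{ij}|e^{\tau_{ij}},\qquad A=\mathrm{Id}+W .
$$
Then $u_i$ is constant between events. It increases by $x_\alpha$ when neuron $i$ sends spike $\alpha$, and by $W_{ij}x_\beta$ when it receives spike $\beta$ from $j$. The neuron fires when $u_i(t^-)=\Lambda e^t$. Hence
$$
\Lambda x_\alpha=u_{i(\alpha)}(0)+\sum_\beta a_{\alpha\beta}\,x_\beta ,\tag{2}
$$
where $a_{\alpha\beta}=A_{i(\alpha)i(\beta)}$ if $\beta$ has acted on $i(\alpha)$ strictly before $t_\alpha$, and $a_{\alpha\beta}=0$ otherwise. We also use
$$
z_j(t)=\sum_{i(\alpha)=j,\ t_\alpha<t}x_\alpha,\qquad h_j(t)=e^{-t}z_j(t),\qquad Y(t)=u(0)+Az(t).\tag{3}
$$
Thus $h_j$ is the firing rate of neuron $j$, averaged over one membrane time constant, and $Y$ is $u$ with the spikes in transit already counted. We have
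$$
\Lambda e^t\le u_i(t^-)\le Y_i(t)\le u_i\big((t+\tau)^-\big),\qquad h_j(t)\le I .\tag{4}
$$
The last bound holds because $u_j=Ix_\alpha$ right after the reset at a spike $\alpha$ of $j$. For the same reason, successive spikes of a neuron are at least $\ln(I/\Lambda)\ge1/I$ apart. At most $1+\tau I$ of them are therefore in transit along one connection.

We first study perturbations that keep the coefficients $a_{\alpha\beta}$. Given $\delta u(0)$, define $\delta x_\alpha$, $\delta u$ and $\delta Y$ by the linear relations above. These describe finite perturbations exactly, as long as the coefficients are kept. They are also the linearized dynamics whenever no input coincides with a firing of its target. Let
$$
\Delta_\alpha=\delta x_\alpha/x_\alpha,\qquad \Delta_i(t)=\delta u_i(t^-)/u_i(t^-),
$$
with $0^-$ read as $0$. Spike $\alpha$ is shifted in time by $\ln(1+\Delta_\alpha)$, and a common value of all the $\Delta$ is a time shift of the whole trajectory.

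Let $\mathcal J(t)$ be the smallest interval containing all $\Delta_i(t)$ and all $\Delta_\beta$ with $t_\beta\in[t-\tau,t)$. Its length $S(t)$ is the *spread* of the perturbation. We have $\Delta_\alpha=\Delta_{i(\alpha)}(t_\alpha)$, and each reception replaces $\Delta_i$ by a weighted mean of $\Delta_i$ and $\Delta_\beta$. The intervals $\mathcal J(t)$ are therefore nested, and $S$ never increases. This is the averaging principle of [4].

The perturbed state at time $t$ is described by $e^{-t}\delta Y(t)$ together with the numbers $e^{-t}\delta x_\beta$ for $t_\beta\in[t-\tau,t)$. Write the singular values of the linear map from $\delta u(0)$ to this vector as $e^{\lambda_k(t)t}$, $k=1,\dots,N$. The $\lambda_k(t)$ are the finite-time Lyapunov exponents.

**Result A.** *Let $\omega$ bound the Euclidean norms of the rows and columns of $W$, and let $n(t)$ be the number of spikes before $t$. For every network and every trajectory,*
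$$
\sum_{k=1}^N\max\{\lambda_k(t)+1,\,0\}\le\kappa\,\frac{n(t)}{t},\qquad 
\kappa=\frac{\sqrt{(2+\omega^2)\,\big(1+(1+\tau I)\omega^2\big)}}{\Lambda}.\tag{5}
$$

To show this, process the spikes chronologically, and store $\delta Y$ together with all previous $\delta x_\beta$. For a spike $\alpha$ of neuron $i$, Eq. (2) gives
$$
\Lambda\,\delta x_\alpha=\delta Y_i-\sum_{\beta\text{ in transit to }i}W_{i\,i(\beta)}\,\delta x_\beta .
$$
The right side is a linear functional of the stored vector, with squared norm at most $1+(1+\tau I)\omega^2$. The update adds $\delta x_\alpha$ times the $i$th column of $A$ to $\delta Y$ and appends $\delta x_\alpha$ as a new coordinate. It is thus an isometric embedding plus a rank-one map of norm at most $\kappa$.

The largest singular value of such a map is at most $1+\kappa$, and all others are at most $1$. Volumes of any dimension consequently grow by at most $1+\kappa$ per spike, and discarding old coordinates does not increase them. Hence $\sum_{k\le l}(\lambda_k+1)t\le n(t)\ln(1+\kappa)$ for every $l$, with the exponents in decreasing order. This proves (5).

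We now turn to balanced networks, where $\Lambda$ is large. Fix $L\ge1$ and call a network *balanced* if $\Lambda\ge1$ and

1. $A=(g/N)\mathbf 1\mathbf 1^{\mathsf T}+B$, with $\Lambda/L\le g\le L\Lambda$ and $\|B\|\le L$;
2. the rows and columns of $W$ have sums at most $L\Lambda$ and Euclidean norms at most $L$;
3. $\tau\le L/\Lambda$, so that delays are at most a fixed multiple of the free period.

From here on, $C$ denotes positive constants that depend only on $L$.

The standard scaling [1,6] has $\Lambda=I_0\sqrt K$ and weights $J_0/\sqrt K$ on a graph with degrees $O(K)$. It satisfies conditions 1 and 2, with $L$ independent of $N$ and $K$, if the adjacency matrix differs from $(K/N)\mathbf 1\mathbf 1^{\mathsf T}$ by $O(\sqrt K)$ in norm. This holds with probability tending to one for random $K$-regular graphs at fixed $K$ [13], and for directed Erdős–Rényi graphs with $K$ at least a large multiple of $\ln N$ [14].

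In a balanced network, every trajectory has a bounded population rate:
$$
|h(t)|\le CN .\tag{6}
$$
Indeed, suppose $z(t)\ne0$, order the spikes before $t$ chronologically, and split $z(t)=z'+z''$, where $z'$ collects the longest initial segment with $|z'|\le|z|/2$. Then $|z'|\le|z''|$ and $|z|\le2|z'|+2e^t$. If $z_i''>0$, neuron $i$ fires at a time before $t$ by which all spikes in $z'$ have been sent. Allowing for those still in transit,
$$
(Az')_i\le\Lambda e^t+(1+\tau I)L\Lambda e^t\le C\Lambda e^t .
$$
By (4), both $\|z'\|^2$ and $\|z''\|^2$ are at most $Ie^t|z''|$. Therefore
$$
\frac gN|z'|\,|z''|=z''\cdot Az'-z''\cdot Bz'\le C\Lambda e^t|z''| ,
$$
which gives $|z'|\le CNe^t$ and hence (6).

Since $n(t)=|h(t)|+\int_0^t|h(s)|\,ds$, Eqs. (5) and (6) imply
$$
\frac1N\sum_{k=1}^N\max\{\lambda_k(t)+1,\,0\}\le\frac C\Lambda\qquad(t\ge1).\tag{7}
$$
In the standard scaling, the fraction of exponents above $-1+\zeta$ is thus $O\big(1/(\zeta\sqrt K)\big)$ for any $\zeta>0$. This holds for every trajectory and every network size.

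A few slow directions can remain. For instance, two neurons without input keep their relative shift forever. The next result shows that slow directions require some neuron to fire at a finite fraction of its free rate, which is about $\Lambda$.

**Result B.** *There are constants $c,C>0$, depending only on $L$, with the following property. Let $1\le m\le c\Lambda$, and suppose that a trajectory of a balanced network has $h_j\le m$ for all $j$ throughout an interval $[s,t]$ of length at least one. Then, with $\theta=Cm/\Lambda\le1/2$, every perturbation obeys*
$$
S(t)\le C\sqrt{mN}\;e^{-(1-\theta)(t-s)}\,S(s).\tag{8}
$$
*If $s=0$, it also obeys*
$$
S(t)\ge\frac{1}{C\sqrt N}\;e^{-(1+\theta)t}\,S(0).\tag{9}
$$

The idea is that $Y$ grows like $e^t$, whereas $\delta Y$ hardly changes once the time shift is removed. Divide $[s,t)$ into blocks $[s_n,s_{n+1})$, with $s_0=s$, of equal length $d\in[d_0/2,d_0]$. The constant $d_0\le1/4$ is fixed below, and the constants in (10)–(15) do not depend on it. We take $c$ so small that $\tau\le Lc\le d$. By (6), a block contains at most $CN$ spikes. In two consecutive blocks, a given neuron fires at most $e^{2d}m\le2m$ times.

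Write $Y_n=Y(s_n)$, and define the mean shift and the remainder by
$$
\bar\Delta_n=\frac{\mathbf 1\cdot\delta Y_n}{\mathbf 1\cdot Y_n},\qquad R_n=\delta Y_n-\bar\Delta_nY_n=P_n\,\delta Y_n .
$$
Here $P_n$ projects along $Y_n$ onto $\mathbf 1^\perp$. We track three quantities,
$$
r_n=\frac{\|R_n\|}{\Lambda e^{s_n}},\qquad 
D_n=\Big(\sum_{\alpha\in\text{block }n}(\Delta_\alpha-\bar\Delta_{n-1})^2\Big)^{1/2},\qquad
\Gamma_n=\sqrt N\,|\bar\Delta_n-\bar\Delta_{n-1}| ,
$$
with $\bar\Delta_{-1}:=\bar\Delta_0$. Let $X_n$ be defined like $D_n$, but with $\bar\Delta_n$ in place of $\bar\Delta_{n-1}$. Then $X_n\le D_n+C\Gamma_n$.

By (4) and (6), the mean entry $\bar Y_n$ of $Y_n$ lies between $\Lambda e^{s_n}$ and $C\Lambda e^{s_n}$. The vector $Y_n$ differs from a multiple of $\mathbf 1$ by $Bz(s_n)-V(0)$, and $\|z(s_n)\|^2\le me^{s_n}|z(s_n)|\le CmNe^{2s_n}$. Hence $\|Y_n-\bar Y_n\mathbf 1\|\le C\sqrt{mN}e^{s_n}$. Since $P_n\mathbf 1=\mathbf 1-Y_n/\bar Y_n$, we obtain
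$$
\|Y_n\|\le C\sqrt N\Lambda e^{s_n},\qquad\|P_n\|\le C,\qquad\|P_n\mathbf 1\|\le C\sqrt{mN}/\Lambda .\tag{10}
$$

We first estimate the change of the remainder. Let $y$ be the vector whose $j$th entry is the sum of $x_\alpha(\Delta_\alpha-\bar\Delta_n)$ over the spikes of $j$ in block $n$. Then $\delta Y_{n+1}-\bar\Delta_nY_{n+1}=R_n+Ay$. Applying $P_{n+1}$, which leaves $R_n$ unchanged, gives
$$
R_{n+1}-R_n=P_{n+1}By+\frac gN(\mathbf 1\cdot y)\,P_{n+1}\mathbf 1 .
$$
By the Cauchy–Schwarz inequality, $\|y\|\le C\sqrt m\,e^{s_n}X_n$ and $|\mathbf 1\cdot y|\le C\sqrt N e^{s_n}X_n$. The large factor $g$ is compensated by the last bound in (10), so
$$
\|R_{n+1}-R_n\|\le C\sqrt m\,e^{s_n}(D_n+\Gamma_n).\tag{11}
$$

Second, the mean shift changes by
$$
\bar\Delta_{n+1}-\bar\Delta_n=\sum_{\alpha\in\text{block }n}\pi_\alpha(\Delta_\alpha-\bar\Delta_n),\qquad 
\pi_\alpha=\frac{x_\alpha\sum_kA_{k\,i(\alpha)}}{N\bar Y_{n+1}} .
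$$
These weights satisfy $0\le\pi_\alpha\le C/N$ and $\sum_\alpha\pi_\alpha=1-\bar Y_n/\bar Y_{n+1}\le\varphi$, for a constant $\varphi<1$ that depends only on $L$. Adding and subtracting $\bar\Delta_{n-1}$ in each term gives
$$
\Gamma_{n+1}\le C_1D_n+\varphi\,\Gamma_n .\tag{12}
$$

Third, consider a spike $\alpha$ in block $n+1$. All spikes sent before $s_n$ have arrived before $t_\alpha$, so (2) yields
$$
\Delta_\alpha-\bar\Delta_n=\frac{R_{n,i(\alpha)}}{\Lambda x_\alpha}+\sum_{\beta\in\text{blocks }n,\,n+1}T_{\alpha\beta}(\Delta_\beta-\bar\Delta_n),\qquad 
T_{\alpha\beta}=\frac{a_{\alpha\beta}x_\beta}{\Lambda x_\alpha}.\tag{13}
$$
The entries obey $0\le T_{\alpha\beta}\le A_{i(\alpha)i(\beta)}/\Lambda$. By (4), the row sums are
$$
1-\frac{Y_{n,i(\alpha)}}{\Lambda x_\alpha}\le1-e^{-2d}\le2d .
$$
In words, a neuron that fires cannot have received much recent inhibition. This remains true during synchronous volleys.

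The two properties together bound the norm of $T$. Take $v\ge0$ with $\|v\|=1$. Let $v'$ contain its entries that do not exceed $(dN)^{-1/2}$, and let $v''=v-v'$, so that $|v''|\le\sqrt{dN}$. The row sums give $\|Tv'\|\le2d(dN)^{-1/2}\sqrt{CN}$. Let $G$ be the matrix that sums over the spikes of each neuron in the two blocks, so that $\|G\|^2\le2m$. The entrywise bound gives
$$
0\le(Tv'')_\alpha\le\frac{g\,|v''|}{N\Lambda}+\frac{(G^{\mathsf T}BGv'')_\alpha}{\Lambda}.
$$
Since $T$ has at most $CN$ rows, it follows that
$$
\|T\|\le C\big(\sqrt d+m/\Lambda\big).\tag{14}
$$
Equation (13) now gives $D_{n+1}\le\sqrt{2m}\,r_n+\|T\|(X_n+D_{n+1})$. For small $d_0$ and $c$ we have $\|T\|\le1/2$, and so
$$
D_{n+1}\le C_1\Big[\sqrt m\,r_n+\big(\sqrt d+m/\Lambda\big)(D_n+\Gamma_n)\Big].\tag{15}
$$
We use the same constant $C_1\ge3$ in (12) and (15).

These estimates close by induction. Put $C_2=16C_1^2/(1-\varphi)$, and say that block $n$ is *controlled by* $\xi$ if
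$$
r_n\le\xi,\qquad D_n\le4C_1\sqrt m\,\xi,\qquad\Gamma_n\le C_2\sqrt m\,\xi .
$$
In that case (11) gives
$$
\|R_{n+1}-R_n\|\le q\,\Lambda e^{s_n}\xi,\qquad q=Cm/\Lambda .\tag{16}
$$
Choose $d_0$, and then $c$, so small that
$$
e^{-2d_0}\ge\frac{1+3\varphi}{4},\qquad(\sqrt{d_0}+c)(4C_1+C_2)\le1,\qquad q\le1-e^{-d_0/2}.
$$
Then (12) gives $\Gamma_{n+1}\le C_2\sqrt m\,e^{-2d}\xi$, and (15) gives $D_{n+1}\le2C_1\sqrt m\,\xi\le4C_1\sqrt m\,e^{-2d}\xi$. Block $n+1$ is therefore controlled by $\max\{r_{n+1},e^{-2d}\xi\}$.

For the upper bound, note that $\bar\Delta_n$ and all ratios $\delta Y_{n,i}/Y_{n,i}$ lie in $\mathcal J(s_n)$. With (10) this gives
$$
r_n\le C\sqrt N\,S(s_n).\tag{17}
$$
Likewise $D_0\le C\sqrt N\,S(s)$, and $\Gamma_0=0$. So block $0$ is controlled by $\xi_0=C\sqrt N\,S(s)$, and by (16) block $n$ is controlled by $\xi_n=[e^{-d}(1+q)]^n\xi_0$. Finally, $u_i(s_{n+1}^-)$ equals $Y_{n,i}$ plus contributions from block $n$. Every number defining $\mathcal J(s_{n+1})$ thus lies within $r_n+X_n\le C\sqrt m\,\xi_n$ of $\bar\Delta_n$. This proves (8) with $\theta=4q/d_0$, which is at most $1/2$ after decreasing $c$.

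For the lower bound, let $s=0$. No spikes are initially in transit, so (13) also holds for block $0$, with $R_0$ and $\bar\Delta_0$ and a sum over that block alone. Hence $D_0\le2\sqrt{2m}\,r_0$, and block $0$ is controlled by $r_0$. If block $n$ is controlled by $r_n$, then (16) gives $r_{n+1}\ge e^{-d}(1-q)r_n\ge e^{-2d}r_n$, so block $n+1$ is controlled by $r_{n+1}$. Consequently $r_n\ge e^{-(1+\theta)s_n}r_0$. Since $u_i(0)\ge\Lambda$, we have $r_0\ge S(0)/2$, and (17) yields (9). This completes the proof of Result B.

For bounded $m$, all nontrivial exponents thus equal $-1+O(K^{-1/2})$, uniformly in $N$. Because $S$ never increases, a temporary violation of $h_j\le m$ costs only its duration and one more prefactor in (8).

The order of the correction cannot be improved. Take a $K$-regular balanced network with equal weights $W_{ij}=g/K$ on its connections, with $\tau<\ln(I/\Lambda)$, $N\ge2g+1$ and $V(0)=0$. It fires synchronously with period $T_0=\ln[(I+g)/\Lambda]$, so that $h_j\le(1-e^{-T_0})^{-1}\le C$. In each period $\delta u$ is multiplied by $(I\,\mathrm{Id}+W)/\Lambda$. Since $W$ has trace zero, one of its nontrivial eigenvalues has real part at least $-g/(N-1)\ge-1/2$. The corresponding exponent is at least $-1+T_0^{-1}\ln[1+1/(2\Lambda)]$.

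For nearly global coupling, the hypothesis of Result B holds automatically once $\Lambda$ is large. Suppose a balanced network has $\sum_j|W_{ij}-g/N|\le1/4$ for all $i$. If $i$ fires at time $t$, then (4) gives $Y_i(t-\tau)-Y_l(t-\tau)\le\Lambda\tau e^t\le Le^t$ for every $l$. Choosing the $l$ with the smallest $z_l(t-\tau)$ and using (6), we get $z_i(t-\tau)\le Ce^t+\frac12\max_jz_j(t)$. At most $1+\tau I$ further spikes of $i$ occur up to time $t$. Applied to the last spike of each neuron before any given time, this shows that $h_j\le C$ on every trajectory.

It remains to decide whether a finite perturbation keeps the coefficients $a_{\alpha\beta}$ forever. As in [4,5], we compare the perturbation with the temporal margins between events. We now derive the size of these margins from disorder in the synapses.

Fix the initial state and an arbitrary matrix $W$ with $N_{\rm s}$ nonzero entries. Draw the delays of these connections independently, once and for all, from densities on $(0,\tau]$ bounded by $\rho$, and set $\varepsilon_{ij}=-W_{ij}e^{-\tau_{ij}}$. The strengths then differ from $W_{ij}$ by a relative amount at most $\tau$, and the dynamics is deterministic.

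**Result C.** *Fix $0<\nu\le1/2$, an integer $b\ge0$, a number $Q\ge1$ and $0<p<1$, and put*
$$
\eta_0=\min\Big\{1,\ \frac{p}{5\cdot4^b\rho N_{\rm s}}\Big\}.
$$
*Outside a set of delays of probability at most $p$, the following holds. Suppose that, for all $t\ge0$, each neuron fires at most $\nu t+b$ times in $[0,t]$, and all linear perturbations obey $S(t)\le Qe^{-2\nu t}S(0)$. Then every subthreshold initial state with*
$$
\max_i|\Delta_i(0)|\le\frac{\eta_0}{6Q}\tag{18}
$$
*produces exactly the spikes of the original trajectory, at the times $t_\alpha+\ln(1+\Delta_\alpha)$. In particular, its spike times converge exponentially to those of a time shift of that trajectory.*

Let $\eta(t)=\eta_0e^{-2\nu t}$, so that $|\eta'|\le1$. Let $\sigma_i(t)=\ln[u_i(t^-)/\Lambda]-t\ge0$ be the time that neuron $i$ would need to reach threshold without further input. Call an arrival at neuron $i$ at time $t$ *critical* if $i$ fired in $(t-\eta(t),t]$ or if $\sigma_i(t)<\eta(t)$. We show that a trajectory without critical arrivals is stable, and then that critical arrivals are improbable.

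Assume that no arrival is critical. By (18), any $\Delta,\Delta'\in\mathcal J(t)$ satisfy
$$
|\ln(1+\Delta)-\ln(1+\Delta')|\le\tfrac65S(t)<\eta(t)/2 .\tag{19}
$$
The predicted spike times $t_\alpha+\ln(1+\Delta_\alpha)$ solve (2) with the perturbed initial state. They are therefore positive, and increasing for each neuron. Since the delays are positive, it suffices to verify that each neuron $i$, driven by the predicted inputs, fires at its predicted times.

First, let a spike $\beta$ originally arrive at time $t$, and let $\alpha$ be the last preceding spike of $i$. Then $t-t_\alpha\ge\eta(t)\ge\eta(t_\alpha)-(t-t_\alpha)$, so $t-t_\alpha\ge\eta(t_\alpha)/2$. Both $\Delta_\alpha$ and $\Delta_\beta$ lie in $\mathcal J(t_\alpha)$. By (19), $\beta$ still arrives after the predicted time of $\alpha$.

Second, suppose that the first $k\ge0$ firings of $i$ occur as predicted, each preceded by its original inputs. Consider the inputs that originally arrive after these firings and before the next one, if there is a next one. Assume that the perturbed neuron reaches threshold at a time $\tilde t$ while some of these inputs are outstanding. Let $\beta$ be the outstanding input with the earliest original arrival time $t$. All contributions to $u_i(t^-)$ have then been received, so
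$$
u_i(t^-)\,(1+\Delta_i(t))\le\Lambda e^{\tilde t}\le\Lambda e^t(1+\Delta_\beta).
$$
By (19), this means $\sigma_i(t)<\eta(t)$, which is excluded.

Thus all these inputs arrive before the next firing, and by the first step no later input precedes its predicted time. The neuron therefore fires at that time. If there is no next firing in the original trajectory, the set of these inputs is infinite, and the same argument excludes a perturbed firing. Induction on $k$ proves stability.

To estimate the probability of a critical arrival, fix a connection $j\to i$ and all delays except $\tau_{ij}$. We count itineraries along this parameter line, a device familiar from piecewise contractions [11]. The decisive feature here is that, at fixed $W$, a delay enters (2) only through the order of events.

List the firings of $i$ and the arrivals from $j$ at $i$ chronologically, as a word in two letters, putting the firing first at a tie. We claim that two values of $\tau_{ij}$ whose words share the first $\ell$ letters produce identical spikes, in the whole network, before the later of the two times of the $\ell$th letter.

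Indeed, let $t$ be the first time at which the spikes differ. For $l\ne i$, the value $u_l(t^-)$ is the same in both trajectories. So $i$ fires at $t$ in one trajectory, after $n$ firings and $k$ arrivals from $j$, but not in the other. In the other, it must have received more than $k$ such arrivals before $t$. The first $n+k+1$ letters of the two words then contain different numbers of firings, and they all occur by time $t$. Hence $n+k+1>\ell$, which proves the claim.

Now fix a word of length $\ell$ that ends with an arrival. Consider the values of $\tau_{ij}$ for which the trajectory begins with this word, obeys the spike count bound, and has this arrival as an earliest critical one. At the arrival time $t$ we have $\ell\le2(\nu t+b)$, so
$$
\eta(t)\le\eta_\ell:=\eta_0\min\{1,e^{2b-\ell}\}.
$$
By the claim, all these values share the sending time of the arriving spike and the time of the last preceding firing of $i$, if any. Those for which $i$ fired in $(t-\eta(t),t]$ therefore lie in an interval of length $\eta_\ell$.

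Among the remaining values take two, with arrival times $t<t'$. In the first trajectory, $\sigma_i(t)<\eta(t)$. The same holds in the second, because it has the same spikes before $t'$ and receives the inputs from $j$ later. In this second trajectory, $i$ does not fire in $[t,t')$. Let $t''\in[t,t']$ be the first time from $t$ on at which it receives any input. Then
$$
0\le\sigma_i(t'')=\sigma_i(t)-(t''-t)<\eta(t)-(t''-t)\le\eta(t'').
$$
That arrival is critical, which forces $t''=t'$ and hence $t'-t<\eta_\ell$. The remaining values thus also lie in an interval of length $\eta_\ell$.

There are $2^{\ell-1}$ such words. Summing over words and connections, the probability that the count bound holds and a critical arrival occurs is at most
$$
\rho N_{\rm s}\sum_{\ell\ge1}2^\ell\eta_\ell\le\rho N_{\rm s}\,\eta_0\,4^b\Big(2+\frac{2}{e-2}\Big)\le p .
$$
This completes the proof of Result C.

In a balanced network, Result B supplies the contraction that Result C requires. Suppose that $h_j\le m\le c\Lambda$ at all times and that $\nu\le(1-\theta)/2$. Interpolating between (8) and $S(t)\le S(0)$ gives $Q=C(mN)^{\nu/(1-\theta)}$. In the standard scaling, with delays spread uniformly over a fixed fraction of the free period, we have $\rho=O(\Lambda)$ and $N_{\rm s}=O(NK)$. Since $|\Delta_i(0)|\le|\delta V_i(0)|/\Lambda$, condition (18) then holds whenever
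$$
\max_i|\delta V_i(0)|\le\frac{c'\,p}{4^b\,NK\,(mN)^{\nu/(1-\theta)}},\tag{20}
$$
with $c'>0$ independent of $N$ and $K$. All these finite perturbations decay according to (8). Outside an event of probability $p$, the two bounds on firing are the only assumptions on the trajectory.

For a membrane time constant of 10 ms and large $K$, the condition on $\nu$ admits sustained rates up to almost 50 Hz. As $\nu\to0$ at fixed $b$, the size dependence in (20) approaches $1/N$ per neuron. This corresponds to the Euclidean radius of order $N^{-1/2}$ measured in random directions in [6].

In summary, we have bounded the Lyapunov spectrum of every trajectory of delayed inhibitory integrate-and-fire networks. In balanced networks with bounded single-neuron rates, the exponentially small decay rate of [4,5] is replaced by the leak rate, with an error of optimal order that does not depend on network size. For quenched random synapses and low rates, the Poisson hypothesis is replaced by a proof, which yields a polynomial radius of stability valid for infinite time.

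Several questions remain open. Our arguments use the linear leak, whereas the averaging principle of [4] covers general concave neurons. In sparse networks we have proved the bound on the population rate, but the single-neuron bounds in Results B and C are hypotheses on the trajectory, and we have not shown that typical initial states satisfy them forever. We also give no upper bound on the radius and no estimate of the time needed to reach a periodic orbit. Within these limits, knowing the initial potentials to $O(\log N)$ digits each fixes the entire future spike sequence, however irregular, and timing errors decay on the time scale of a single membrane.
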